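\documentclass[12pt,english]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Pb}{\mathop{\mathbb{P}}}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Online Rounding for Zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v_1,\dots,v_n$ be known vectors in a zonotope $Z\subset\R^d$. An adaptive
adversary presents them in an order of its choice, each with a fractional value
$a_i$ bounded away from $\pm1$, and every value must be rounded at once to a
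sign $x_i$. We give a strategy that guarantees
\[
  \sum_{i=1}^n (x_i-a_i)v_i\in C\sqrt d\,Z
\]
for every $n$. Thus the $O(\sqrt d)$ bounds of Spencer and of Reis hold in this
online model. The proof rests on a determinant bound and the weak type
inequality for the martingale square function. We also prove a dimension-free
bound of Koml\'os type in which the adversary chooses each vector from a known
subspace of arbitrary dimension.
\end{abstract}

\section{Introduction}

A theorem of Spencer~\cite{Spencer1985} says that $d$ vectors in $[-1,1]^d$
always have a signed sum of maximum norm $O(\sqrt d)$. Answering a question of
Schechtman, Reis~\cite{Reis2026} showed that the cube may be replaced by any
\textit{zonotope} $Z\subset\R^d$, that is, by any finite Minkowski sum of
segments centered at the origin. By standard reductions~\cite{LSV1986}, this is
a statement about rounding: for all $v_1,\dots,v_n\in Z$ and $a\in[-1,1]^n$
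there is $x\in\{-1,1\}^n$ with $\sum_i(x_i-a_i)v_i\in C\sqrt d\,Z$.

Here the whole of $a$ is available before the first sign is chosen. We consider
the following \textit{rounding game}, in which it is not. The vectors
$v_1,\dots,v_n$ and a parameter $\delta\in(0,1]$ are given. In each of $n$
rounds, an adversary who has seen all earlier moves names an unused index $i$
and a value $a_i\in[-1+\delta,1-\delta]$. The player answers with an
irrevocable sign $x_i$. Our main result is that the offline bound can still be
achieved.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every
zonotope $Z\subset\R^d$, every $n$, all $v_1,\dots,v_n\in Z$ and every
$\delta\in(0,1]$, the player has a deterministic strategy in the rounding game
which ensures
\[
  \sum_{i=1}^n (x_i-a_i)v_i\in \frac{C\sqrt d}{\delta}\,Z .
\]
\end{theorem}

To our knowledge this is new even for the cube. The case $\delta=1$ is the
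existence of signs in Schechtman's question, and Hadamard matrices show that the
order $\sqrt d$ cannot be improved.

Some restriction on the adversary is needed, already for $Z=[-1,1]^2$. Suppose
the list contains $N$ copies of each vector in a fine net of the unit circle.
For $N$ rounds, the adversary takes $a_i=0$ and a vector whose inner product
with the current error is at most $1/4$ in absolute value. This forces an error
$y$ with $\|y\|_2^2\ge N/2$. So no bound independent of $n$ is possible if the
vectors are not known in advance. Neither is one possible for $\delta=0$, since
the adversary can then finish with values $a_i=\pm1$ for which
$(x_i-a_i)\ip{v_i}{y}\ge0$ whatever the sign.

If the order is announced in advance, there is a natural route to
Theorem~\ref{thm:main} through the proof of the Koml\'os conjecture by Guo, Fang
and Lu~\cite{GFL2026}. One applies Banaszczyk's
transform~\cite{Banaszczyk1998} to the target body, once for each vector and in
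reverse order, and then reads off the signs in forward order. The forward pass
tolerates adaptively chosen values, as is made explicit in~\cite{OpenAI2026}.
The bodies, however, depend on the order. When the adversary picks the order,
each step requires an intersection over all vectors that might come next, and
those arguments do not control this intersection. We work with the dual problem
instead.

Our second result concerns the Koml\'os normalization. Now the order is fixed,
but the player knows only a subspace containing each vector.

\begin{theorem}\label{thm:subspaces}
Let $E_1,\dots,E_n$ be given subspaces of $\R^d$. Suppose that in round $k$ the
player chooses any $c_k\in E_k$, and the adversary then chooses any
$v_k\in E_k$ with $\|v_k\|_2\le1$. The player has a deterministic strategy which
ensures
\[
  \Big\|\sum_{k=1}^n (c_k+v_k)\Big\|_\infty\le 26 .
\]
\end{theorem}

For lines $E_k$, this gives the Koml\'os bound for rounding real coefficients
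to integers, and that case follows from the method of~\cite{GFL2026}. What is
new is that the dimensions of the $E_k$ do not enter the bound.

Both theorems concern the final sum only. We do not prove the stronger
conjecture that $O(\sqrt d)$ can be achieved for all prefixes of a prescribed
sequence; see Section~\ref{sec:open}. Also, unlike the signing
in~\cite{Reis2026}, our strategies are not shown to run in polynomial time.

\subsection{Proof overview}

Section~\ref{sec:prelim} collects the results we use. In
Section~\ref{sec:det}, we bound the number of large diagonal entries in a
product of two matrices which is nearly triangular. In
Section~\ref{sec:martingale}, we apply this along each path of a martingale in
the $\ell_1$ ball. The square function enters twice: it controls the columns of
the matrix of increments, and it controls the failure of triangularity. In
Section~\ref{sec:rounding}, we relax the rounding game to a convex game, whose
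dual is the resulting martingale inequality. This proves
Theorem~\ref{thm:main}. For the cube, the argument uses no partial coloring,
counting or volume estimate, so it is also a different proof of Spencer's
theorem. Section~\ref{sec:subspaces} proves Theorem~\ref{thm:subspaces} and can
be read independently. There we eliminate one subspace at a time, recording
either two independent points of a fiber or none.

The notation $A\lesssim B$ means that $A\le CB$ for a universal constant $C$.
Logarithms are to base two, and $B_1^m$ is the unit ball of $\ell_1^m$.

\subsection{Other related work}

In the classical online problem the vectors themselves are unknown. Against an
adaptive adversary, the best bound for $d$ vectors in the cube is then
$\Theta(\sqrt{d\log d})$~\cite{Spencer1994}. Against an oblivious adversary,
Altschuler and Tikhomirov~\cite{AT2026} obtained $O(\sqrt d)$ in that setting,
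and Kulkarni, Reis and Rothvoss~\cite{KRR2024} found the optimal bound for
Euclidean unit vectors.

Karingula and Lovett~\cite{KL2026} gave an elementary proof of the Koml\'os
conjecture. Our Section~\ref{sec:subspaces} follows the scheme
of~\cite{GFL2026,KL2026}: start from a density that is nearly invariant under
shifts, attach labels without destroying this property, and average over the
labels. The use of such densities goes back to Smirnov and
Vershynin~\cite{SV2026}, and an $L_2$ form of the scheme appears
in~\cite{AS2026}. Those proofs rearrange a density along a line. The step with
two samples is our substitute in higher dimension. The integer form of the
Koml\'os problem, and its study through successive slices, are due to Banaszczyk
and Szarek~\cite{BS1997}.

Passing from a game to a martingale by repeated use of the minimax theorem is a
standard device in online learning~\cite{RST2015}; see~\cite{KMPS2026} for a
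recent use in online algorithms. Determinants are classically used for lower
bounds on discrepancy~\cite{LSV1986}. Here they limit what a dual solution can
gain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zonotope sparsification}

The following theorem of Reis and Rothvoss reduces Theorem~\ref{thm:main} to
the cube.

\begin{theorem}[{\cite[Theorem~2]{RR2026}}]\label{thm:sparsify}
For every zonotope $Z\subset\R^d$ there are $m\lesssim d$ and a linear map
$T:\R^m\to\R^d$ such that $Z\subseteq T[-1,1]^m\subseteq 3Z$.
\end{theorem}

\subsection{The martingale square function}

All martingales below are defined on finite probability spaces. The
\textit{square function} of a real martingale $f_0,\dots,f_n$ is
$S(f):=(\sum_{k=1}^n(f_k-f_{k-1})^2)^{1/2}$. We use Burkholder's weak type
inequality.

\begin{theorem}[{\cite[Theorem~3.1]{Burkholder1973}}]\label{thm:weak}
For every real martingale $f$ and every $\lambda>0$,
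\[
  \Pb[S(f)>\lambda]\le \frac{3\E|f_n|}{\lambda}.
\]
\end{theorem}

Integrating this tail bound gives
\begin{equation}\label{eq:kolmogorov}
  \E S(f)^{4/5}\le 5\,(3\E|f_n|)^{4/5}.
\end{equation}

\subsection{Minimax and determinants}

We need the minimax theorem~\cite{Sion1958} in the following form. If
$(h_\theta)$ is a uniformly bounded family of affine functions on a compact
interval $J$, then
\begin{equation}\label{eq:minimax}
  \min_{c\in J}\ \sup_\theta h_\theta(c)
  =\sup_\mu\ \min_{c\in J}\ \E_{\theta\sim\mu}h_\theta(c),
\end{equation}
where $\mu$ ranges over finitely supported probability distributions.

If $PQ$ is a square matrix, then the Cauchy--Binet formula and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eq:binet}
  \det(PQ)^2\le\det(PP^\top)\det(Q^\top Q).
\end{equation}
Hadamard's inequality states that the determinant of a positive semidefinite
matrix is at most the product of its diagonal entries.

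\section{A diagonal bound for nearly triangular products}\label{sec:det}

Throughout this section, let $X\in\R^{n\times m}$ and $V\in[-1,1]^{m\times n}$,
and put $A:=XV$. For $j\in[m]$ and $k\in[n]$, define
\begin{equation}\label{eq:notation}
  s_j:=\Big(\sum_{a=1}^nX_{aj}^2\Big)^{1/2},\qquad
  g_k:=|A_{kk}|,\qquad
  \sigma_k:=\Big(\sum_{a<k}A_{ak}^2\Big)^{1/2}.
\end{equation}
The matrix $A$ is lower triangular exactly when all $\sigma_k$ vanish. For
$0<\gamma\le\lambda$, let
\[
  T(\gamma,\lambda):=\{k\in[n]: g_k\ge\gamma,\ \sigma_k\le\lambda\}.
\]

\begin{lemma}\label{lem:det}
Let $\omega_1,\dots,\omega_m>0$ sum to one. For all $0<\gamma\le\lambda$,
\[
  |T(\gamma,\lambda)|\le\frac{16\lambda^2}{\gamma^2}
  \sum_{j=1}^m\log\Big(1+\frac{s_j^2}{2\lambda^2\omega_j}\Big).
\]
\end{lemma}

\begin{proof}
Put $T:=T(\gamma,\lambda)$ and $p:=\gamma^2/(16\lambda^2)$. Form $T'\subseteq T$
by keeping each element independently with probability $p$, and let
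\[
  I:=\Big\{k\in T':\sum_{a\in T',\,a<k}A_{ak}^2\le\frac{\gamma^2}{8}\Big\}.
\]
Given $k\in T'$, the sum in this definition has expectation at most
$p\lambda^2=\gamma^2/16$. By Markov's inequality, $\E|I|\ge p|T|/2$.

Fix an outcome with $I\ne\emptyset$. Let $X_I$ consist of the rows of $X$, and
$V_I$ of the columns of $V$, indexed by $I$. Write $X_IV_I=L+U$, where $L$ is
lower triangular and $U$ is strictly upper triangular. Then
$|\det L|\ge\gamma^{|I|}$, and each column of $U$ has squared norm at most
$\gamma^2/8$. With $D:=\frac{\gamma^2}{8}\diag(\omega)$, we have $L=PQ$ for
\[
  P:=\begin{pmatrix}X_ID^{-1/2}&\ \mathrm{Id}\end{pmatrix},\qquad
  Q:=\begin{pmatrix}D^{1/2}V_I\\-U\end{pmatrix}.
\]
The entries of $V$ lie in $[-1,1]$, so each column of $Q$ has squared norm at
most $\gamma^2/4$. Hadamard's inequality gives
$\det(Q^\top Q)\le(\gamma^2/4)^{|I|}$, and also
\[
  \det(PP^\top)=\det\big(\mathrm{Id}+D^{-1/2}X_I^\top X_ID^{-1/2}\big)
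  \le\prod_{j=1}^m\Big(1+\frac{8}{\gamma^2\omega_j}\sum_{a\in T'}X_{aj}^2\Big).
\]
Hence \eqref{eq:binet} yields
\[
  2|I|\le\sum_{j=1}^m
  \log\Big(1+\frac{8}{\gamma^2\omega_j}\sum_{a\in T'}X_{aj}^2\Big),
\]
which also holds when $I=\emptyset$. Take expectations and use the concavity of
the logarithm:
\[
  p|T|\le\sum_{j=1}^m\log\Big(1+\frac{8p\,s_j^2}{\gamma^2\omega_j}\Big).
\]
Substituting the value of $p$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:det}
Put $B:=\sum_{j=1}^m s_j^{4/5}$. For all $0<\gamma\le\lambda$,
\[
  |T(\gamma,\lambda)|\lesssim\frac1{\gamma^2}
  \min\big\{B^{5/3}\lambda^{2/3},\ \sqrt m\,B^{5/6}\lambda^{4/3}\big\}.
\]
\end{corollary}

\begin{proof}
If $X=0$, the set is empty. Otherwise, delete the zero columns of $X$ and the
corresponding rows of $V$, which does not change $A$. Take
$\omega_j:=s_j^{4/5}/B$ and put $t_j:=s_j^2/(2\lambda^2\omega_j)$. Then
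$t_j\le Bs_j^{6/5}/\lambda^2$, so
\[
  \sum_j t_j^{2/3}\le B^{5/3}\lambda^{-4/3},\qquad
  \sum_j t_j^{1/3}\le\sqrt m\,\Big(\sum_jt_j^{2/3}\Big)^{1/2}
  \le\sqrt m\,B^{5/6}\lambda^{-2/3}.
\]
Now apply Lemma~\ref{lem:det} and
$\log(1+t)\lesssim\min\{t^{2/3},t^{1/3}\}$.
\end{proof}

\section{An inequality for martingales in the $\ell_1$ ball}
\label{sec:martingale}

Fix $v_1,\dots,v_n\in[-1,1]^m$. The dual solutions of the game will be the
following objects.

\begin{definition}\label{def:scheduled}
Let $I\subseteq[n]$ have $q$ elements. A \emph{scheduled martingale on $I$}
consists of a filtration $\mathcal F_0,\dots,\mathcal F_q$ with $\mathcal F_0$
trivial, a martingale $M_0,\dots,M_q$ with values in $B_1^m$, and a random
ordering $i_1,\dots,i_q$ of $I$ in which each $i_k$ is
$\mathcal F_{k-1}$-measurable.
\end{definition}

In the rest of this section, fix a scheduled martingale on $[n]$. Let $X$ be the
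random matrix with rows $M_k-M_{k-1}$, and let $V$ be the random matrix with
columns $v_{i_k}$. We use the notation~\eqref{eq:notation}. In particular, $s_j$
is the square function of the $j$th coordinate of $M$, and
\[
  g_k=|\ip{M_k-M_{k-1}}{v_{i_k}}| .
\]
We first estimate the quantity $B$ in Corollary~\ref{cor:det}. The last step is
the usual energy inequality for increasing processes; see~\cite{Garsia1973}.

\begin{lemma}\label{lem:energy}
One has $\E B^2\lesssim m^{2/5}$.
\end{lemma}

\begin{proof}
Let $B_k:=\sum_j(\sum_{a\le k}X_{aj}^2)^{2/5}$. This is an adapted increasing
process with $B_0=0$ and $B_n=B$. Since $t\mapsto t^{2/5}$ is subadditive,
\[
  B_n-B_{k-1}\le\sum_{j=1}^m|X_{kj}|^{4/5}
  +\sum_{j=1}^m\Big(\sum_{a>k}X_{aj}^2\Big)^{2/5}.
\]
H\"older's inequality gives $\sum_j|u_j|^{4/5}\le m^{1/5}\|u\|_1^{4/5}$ for
$u\in\R^m$. So the first sum is at most $2^{4/5}m^{1/5}$. For the second, apply
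\eqref{eq:kolmogorov} conditionally on $\mathcal F_k$ to each coordinate of
$M_k,\dots,M_n$. Its conditional expectation is at most
\[
  5\sum_{j=1}^m\big(3\E[\,|M_n(j)|\mid\mathcal F_k]\big)^{4/5}
  \le 5\cdot3^{4/5}m^{1/5}.
\]
Thus $\E[B_n-B_{k-1}\mid\mathcal F_k]\le\beta:=14m^{1/5}$ for every $k\in[n]$.
In particular, $\E B_n\le\beta$. Finally,
\[
  B_n^2=\sum_{k=1}^n\big((B_n-B_{k-1})^2-(B_n-B_k)^2\big)
  \le2\sum_{k=1}^n(B_k-B_{k-1})(B_n-B_{k-1}).
\]
Conditioning the $k$th term on $\mathcal F_k$ gives
$\E B_n^2\le2\beta\E B_n\le2\beta^2$.
\end{proof}

Next we bound the part of $A$ above the diagonal. This is where we use that the
vectors are fixed and that each of them is eventually scheduled. Put
\[
  \Pi:=\sum_{k=1}^n\E|\ip{M_{k-1}}{v_{i_k}}| .
\]

\begin{lemma}\label{lem:upper}
For every $\lambda>0$, one has $\sum_{k=1}^n\Pb[\sigma_k>\lambda]\le3\Pi/\lambda$.
\end{lemma}

\begin{proof}
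Fix $i\in[n]$, and let $\tau(i)$ be the round in which $i$ is scheduled. The
event $\{\tau(i)=k\}$ belongs to $\mathcal F_{k-1}$, so $\tau(i)-1$ is a
stopping time. Since $v_i$ is not random,
\[
  f_k:=\ip{M_{\min\{k,\tau(i)-1\}}}{v_i}
\]
is a real martingale. Its square function is $\sigma_{\tau(i)}$. By
Theorem~\ref{thm:weak},
\[
  \Pb[\sigma_{\tau(i)}>\lambda]\le\frac3\lambda\E|\ip{M_{\tau(i)-1}}{v_i}| .
\]
Sum over $i$, and use that $\tau$ is always a permutation of $[n]$.
\end{proof}

\begin{theorem}\label{thm:martingale}
For every scheduled martingale on $[n]$ and every $\delta\in(0,1]$,
\[
  \sum_{k=1}^n\E|\ip{M_k-M_{k-1}}{v_{i_k}}|
  \le\delta\sum_{k=1}^n\E|\ip{M_{k-1}}{v_{i_k}}|+\frac{C_0\sqrt m}{\delta},
\]
where $C_0$ is a universal constant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:energy} and Jensen's inequality,
$\E B^{5/3}\lesssim m^{1/3}$ and $\E B^{5/6}\lesssim m^{1/6}$. So
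Corollary~\ref{cor:det}, applied to each outcome, gives
\begin{equation}\label{eq:count}
  \E|T(\gamma,\lambda)|\lesssim\frac1{\gamma^2}
  \min\big\{(\lambda\sqrt m)^{2/3},(\lambda\sqrt m)^{4/3}\big\}.
\end{equation}
For $r\in\mathbb Z$, set
\[
  \gamma_r:=\frac{\delta\,2^r}{\sqrt m},\qquad
  \lambda_r:=\frac{210\cdot2^{\,r+|r|/12}}{\sqrt m}\ge\gamma_r .
\]
Each $k$ with $g_k>0$ satisfies $\gamma_r\le g_k<2\gamma_r$ for exactly one $r$.
For that $r$, either $\sigma_k>\lambda_r$ or $k\in T(\gamma_r,\lambda_r)$. Hence
\[
  \sum_{k=1}^n\E g_k
  \le\sum_{r\in\mathbb Z}2\gamma_r\sum_{k=1}^n\Pb[\sigma_k>\lambda_r]
  +\sum_{r\in\mathbb Z}2\gamma_r\E|T(\gamma_r,\lambda_r)| .
\]
Since $\sum_r2^{-|r|/12}<35$, Lemma~\ref{lem:upper} bounds the first sum by
\[
  \sum_{r\in\mathbb Z}\frac{6\gamma_r}{\lambda_r}\,\Pi
  =\frac{\delta\,\Pi}{35}\sum_{r\in\mathbb Z}2^{-|r|/12}\le\delta\,\Pi .
\]
For the second sum, use \eqref{eq:count} with the exponent $2/3$ when $r\ge0$,
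and with the exponent $4/3$ when $r<0$. This gives
\[
  \sum_{r\in\mathbb Z}2\gamma_r\E|T(\gamma_r,\lambda_r)|
  \lesssim\frac{\sqrt m}{\delta}
  \Big(\sum_{r\ge0}2^{-r+13r/18}+\sum_{r<0}2^{-r+11r/9}\Big)
  \lesssim\frac{\sqrt m}{\delta}. \qedhere
\]
\end{proof}

\section{Rounding online in any zonotope}\label{sec:rounding}

We keep $v_1,\dots,v_n\in[-1,1]^m$ and fix $\delta\in(0,1]$. For $I\subseteq[n]$,
define $\Phi_I:\R^m\to\R$ by $\Phi_\emptyset(y):=\|y\|_\infty$ and
\[
  \Phi_I(y):=\max_{i\in I}\ \min_{|c|\le1+\delta}\ \max_{s\in\{-1,1\}}
  \Phi_{I\setminus\{i\}}\big(y+(c+s)v_i\big).
\]
The inner two operations are a version of Banaszczyk's
transform~\cite{Banaszczyk1998}, applied to sublevel sets. Maxima preserve
convexity, and so does minimizing a jointly convex function over $c$. Hence
every $\Phi_I$ is finite and convex, and therefore continuous.

\begin{lemma}\label{lem:strategy}
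In the rounding game, the player can ensure
$\|\sum_{i=1}^n(x_i-a_i)v_i\|_\infty\le\Phi_{[n]}(0)$.
\end{lemma}

\begin{proof}
Let $y$ be the current error and $I$ the set of unused indices. It suffices to
show that the player can keep $\Phi_I(y)$ from increasing. When the adversary
names $i$ and $a_i$, take $c$ with $|c|\le1+\delta$ such that
\[
  \Phi_{I\setminus\{i\}}(y+tv_i)\le\Phi_I(y)
\]
for $t=c-1$ and $t=c+1$. By convexity, this holds for all $t\in[c-1,c+1]$. As
$|c+a_i|\le2$, there is a sign $x_i$ with $|x_i-(c+a_i)|\le1$. Then $t=x_i-a_i$
lies in that interval.
\end{proof}

Define the \textit{payoff} of a scheduled martingale $M$ on $I$ by
\[
  b(M):=\sum_{k=1}^{|I|}\E\Big(|\ip{M_k}{v_{i_k}}|
  -(1+\delta)|\ip{M_{k-1}}{v_{i_k}}|\Big).
\]

\begin{proposition}\label{prop:duality}
For every $I\subseteq[n]$ and $y\in\R^m$,
\[
  \Phi_I(y)\le\sup_M\big(\ip{M_0}{y}+b(M)\big),
\]
where $M$ ranges over the scheduled martingales on $I$.
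\end{proposition}

\begin{proof}
We induct on $|I|$. For $I=\emptyset$, this is the duality between $\ell_1$ and
$\ell_\infty$. Otherwise, let $i$ attain the outer maximum in $\Phi_I(y)$. The
induction hypothesis gives
\[
  \Phi_I(y)\le\min_{|c|\le1+\delta}\ \sup_{s,N}
  \Big(\ip{N_0}{y+(c+s)v_i}+b(N)\Big),
\]
where $s\in\{-1,1\}$ and $N$ is a scheduled martingale on $I\setminus\{i\}$. By
\eqref{eq:minimax}, the right side is the supremum, over random pairs $(s,N)$
with finitely many values, of
\begin{equation}\label{eq:mixed}
  \ip{\E N_0}{y}-(1+\delta)|\ip{\E N_0}{v_i}|+\E s\ip{N_0}{v_i}+\E b(N).
\end{equation}
Given such a pair, build a scheduled martingale $M$ on $I$ as follows. Put
$M_0:=\E N_0$ and $i_1:=i$. At time one, reveal which $N$ was drawn and put
$M_1:=N_0$. From then on, follow $N$ and its ordering. Since
$s\ip{N_0}{v_i}\le|\ip{M_1}{v_i}|$, the expression \eqref{eq:mixed} is at most
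$\ip{M_0}{y}+b(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $Z=[-1,1]^m$. For each scheduled martingale on $[n]$, the triangle
inequality and Theorem~\ref{thm:martingale} give
\[
  b(M)\le\sum_{k=1}^n\E|\ip{M_k-M_{k-1}}{v_{i_k}}|
  -\delta\sum_{k=1}^n\E|\ip{M_{k-1}}{v_{i_k}}|\le\frac{C_0\sqrt m}{\delta}.
\]
By Proposition~\ref{prop:duality} and Lemma~\ref{lem:strategy}, the player can
keep the final error at most $C_0\sqrt m/\delta$.

For a general zonotope, take $T$ and $m\lesssim d$ from
Theorem~\ref{thm:sparsify}. Write $v_i=Tu_i$ with $u_i\in[-1,1]^m$, and play the
strategy for $u_1,\dots,u_n$. Then
\[
  \sum_{i=1}^n(x_i-a_i)v_i\in\frac{C_0\sqrt m}{\delta}\,T[-1,1]^m
  \subseteq\frac{3C_0\sqrt m}{\delta}\,Z . \qedhere
\]
\end{proof}

\section{Balancing vectors from known subspaces}\label{sec:subspaces}

We now turn to Theorem~\ref{thm:subspaces}. A \textit{labeled density} on a
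Euclidean space $G$ is a probability density $f(y,\ell)$ on $G\times\Lambda$,
where $\Lambda$ is a $\sigma$-finite measure space of labels. We call $f$
\textit{$\kappa$-stable} if, for every $u\in G$,
\[
  \rho_f(u):=\iint\sqrt{f(y,\ell)f(y+u,\ell)}\,dy\,d\ell
  \ge1-\tfrac12\kappa^2\|u\|_2^2 .
\]
Factoring a difference of squares and using Cauchy--Schwarz, this implies
\begin{equation}\label{eq:tv}
  \frac12\iint|f(y+u,\ell)-f(y,\ell)|\,dy\,d\ell
  \le\sqrt{2-2\rho_f(u)}\le\kappa\|u\|_2 .
\end{equation}

Let $G=G'\oplus H$ be an orthogonal decomposition. We \textit{eliminate $H$} as
follows. Draw $(y+z,\ell)$ from $f$, with $y\in G'$ and $z\in H$. Draw a second
point $z'\in H$ independently from the conditional law of $z$ given $(y,\ell)$.
Keep $y$ as the new position, and toss a fair coin. On heads, the new label is
$(\ell,z,z')$, and we put $w:=(z-z')/2$. On tails, the new label is $(\ell,*)$,
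and we put $w:=0$. In either case $w$ is a function of the new label. Writing
$\bar f(y,\ell):=\int_Hf(y+z,\ell)\,dz$, the new labeled density is
\[
  f'(y,\ell,*)=\frac{\bar f(y,\ell)}{2},\qquad
  f'(y,\ell,z,z')=\frac{f(y+z,\ell)f(y+z',\ell)}{2\bar f(y,\ell)},
\]
with $f':=0$ where $\bar f$ is zero or infinite.

\begin{lemma}\label{lem:eliminate}
If $f$ is $\kappa$-stable on $G$, then $f'$ is $\kappa$-stable on $G'$.
Moreover, for every $u\in H$,
\[
  \E|\ip{w}{u}|\ge\frac{\|u\|_2}{16\kappa}.
\]
\end{lemma}

\begin{proof}
Let $u\in G'$, and define functions of $(y,\ell)$ by
\[
  p:=\sqrt{\bar f(y,\ell)\bar f(y+u,\ell)},\qquad
  q:=\int_H\sqrt{f(y+z,\ell)f(y+u+z,\ell)}\,dz .
\]
Note that $q=0$ wherever $p=0$. Integrating out the new part of the label and
applying the inequality of arithmetic and geometric means,
\[
  \rho_{f'}(u)=\iint_{p>0}\frac12\Big(p+\frac{q^2}{p}\Big)\,dy\,d\ell
  \ge\iint q\,dy\,d\ell=\rho_f(u).
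\]
This is the first claim.

For the second, let $u\in H$ be a unit vector and $t>0$. The probability that a
real random variable $\xi$ lies in a given open interval of length $2t$ is at
most the total variation distance between $\xi$ and $\xi+2t$, as one sees by
comparing their distribution functions. Apply this to $\xi=\ip zu$,
conditionally on $(y,\ell,z')$, and average. By \eqref{eq:tv} with the shift
$2tu$,
\[
  \Pb[\,|\ip{z-z'}{u}|<t\,]\le2\kappa t .
\]
Therefore $\E|\ip{z-z'}{u}|\ge\int_0^{1/(2\kappa)}(1-2\kappa t)\,dt=1/(4\kappa)$.
It remains to note that $\E|\ip wu|=\frac14\E|\ip{z-z'}{u}|$.
\end{proof}

\begin{proposition}\label{prop:subspaces}
Let $K\subset\R^d$ be a symmetric convex body that supports a $\kappa$-stable
probability density for some $\kappa<1/16$. Then, in the game of
Theorem~\ref{thm:subspaces}, the player can ensure $\sum_k(c_k+v_k)\in K$.
\end{proposition}

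\begin{proof}
Put $G_k:=(E_{k+1}+\dots+E_n)^\perp$, so that $G_n=\R^d$, and write
$G_k=G_{k-1}\oplus H_k$ orthogonally. The orthogonal projection onto $G_k$ maps
$E_k$ onto $H_k$. Let $y_k$ be the projection onto $G_k$ of the sum of all moves
in the first $k$ rounds. Then $y_0=0$ and
\[
  y_k=y_{k-1}+h_k+e_k,
\]
where the player can prescribe $h_k\in H_k$ freely through the choice of $c_k$,
and $e_k\in H_k$ is the projection of $v_k$. Thus $\|e_k\|_2\le1$, and our aim
is $y_n\in K$.

Define sets $K_k\subset G_k\times H_{k+1}\times\dots\times H_n$ backwards,
starting from $K_n:=K$. A point $(y,w_k,\dots,w_n)$ belongs to $K_{k-1}$ if there
is $h\in H_k$ such that
\begin{equation}\label{eq:segment}
  (y+h\pm w_k,\,w_{k+1},\dots,w_n)\in K_k\quad\text{for both signs.}
\end{equation}
By induction, each $K_k$ is compact, convex, and invariant under $y\mapsto-y$
with the other entries fixed.

Start from the given density, with a trivial label, and eliminate
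$H_n,\dots,H_1$ in turn. This produces random vectors $w_k\in H_k$. Once
$H_n,\dots,H_{k+1}$ have been eliminated, the position $y$ satisfies
$(y,w_{k+1},\dots,w_n)\in K_k$ almost surely. Indeed, in the next elimination we
may take $h=(z+z')/2$ on heads, and $h=z$ on tails. By symmetry and convexity,
$(0,w_1,\dots,w_n)\in K_0$ almost surely.

Lemma~\ref{lem:eliminate} gives $\E|\ip{w_k}{u}|\ge1/(16\kappa)>1$ for all unit
vectors $u\in H_k$. The $w_k$ are bounded, so the law of large numbers holds
uniformly in $u$. Hence there are finitely many points
$(0,w^j_1,\dots,w^j_n)\in K_0$, $j\in[N]$, such that
\[
  \frac1N\sum_{j=1}^N|\ip{w_k^j}{u}|\ge\|u\|_2
  \qquad\text{for all }k\in[n]\text{ and }u\in H_k .
\]
In other words, the zonotope $\frac1N\sum_j[-w_k^j,w_k^j]$ contains the unit
ball of $H_k$.

The player now maintains points $y_k^1,\dots,y_k^N$ with average $y_k$ such that
$(y_k^j,w_{k+1}^j,\dots,w_n^j)\in K_k$, starting from $y_0^j=0$. In round $k$,
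take a witness $h^j$ in \eqref{eq:segment} for each $j$, and play
$h_k:=\frac1N\sum_jh^j$. After the adversary has moved, write
$e_k=\frac1N\sum_j\theta_jw_k^j$ with $\theta_j\in[-1,1]$, and set
\[
  y_k^j:=y_{k-1}^j+h^j+\theta_jw_k^j .
\]
The invariant is preserved because $K_k$ is convex. At the end, $y_n$ is an
average of points of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspaces}]
Put $R:=26$. Let $\psi(y):=\prod_{j=1}^dR^{-1/2}\cos(\pi y_j/2R)$ on $[-R,R]^d$,
and let $\psi$ vanish elsewhere. Then $\psi$ is Lipschitz and $f:=\psi^2$ is a
probability density. The partial derivatives of $\psi$ are orthogonal in $L_2$,
and each has norm $\kappa:=\pi/(2R)$. Hence
\[
  2-2\rho_f(u)=\|\psi(\cdot+u)-\psi\|_{L_2}^2
  \le\|\ip{u}{\nabla\psi}\|_{L_2}^2=\kappa^2\|u\|_2^2 .
\]
Since $\pi/52<1/16$, Proposition~\ref{prop:subspaces} applies to $K=[-R,R]^d$.
\end{proof}

It is essential that the subspaces are known in advance. The usual averaging
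argument for cup games shows this. Suppose $E_k$ is revealed only at the start
of round $k$. The adversary keeps a set $S$, initially $[d]$, and offers the
subspace of vectors supported on $S$ with coordinate sum zero. After the player
moves, it finds a coordinate $i\in S$ in which the current sum is smallest,
plays $\mathbf 1_S/|S|-\mathbf 1_{\{i\}}$, and removes $i$ from $S$. The player
cannot change the mean of the coordinates in $S$, and the adversary raises it by
at least $1/|S|$. So the last remaining coordinate is at least
$\frac12+\frac13+\dots+\frac1d$.

\section{Open problems}\label{sec:open}

The main question left open is whether one set of signs can control every
prefix. By Theorem~\ref{thm:sparsify}, the following is equivalent to its
special case for the cube, which goes back to Spencer~\cite{Spencer1986}. The
analogue for the Euclidean ball is proved in~\cite{OpenAI2026}.

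\begin{conjecture}
There is a universal constant $C$ such that, for every zonotope $Z\subset\R^d$
and all $v_1,\dots,v_n\in Z$, there are signs with
$\sum_{i=1}^kx_iv_i\in C\sqrt d\,Z$ for every $k\in[n]$.
\end{conjecture}

In the dual of the corresponding convex game, the martingale is replaced by a
process $M_k=\E[\sum_{t\ge k}\alpha_t\mid\mathcal F_k]$ with
$\sum_t\E\|\alpha_t\|_1\le1$. Our proofs of Lemmas~\ref{lem:energy}
and~\ref{lem:upper} do not extend to such processes.

The second question asks for an efficient strategy. Ours is defined through one
convex function for each subset of the vectors.

\begin{conjecture}
For the cube and fixed $\delta$, the bound of Theorem~\ref{thm:main} is achieved
by a strategy that runs in polynomial time.
\end{conjecture}

\end{document}
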